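\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\perm}{perm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Xh}{\widehat X}
\newcommand{\Xtr}{X_{\rm tr}}
\newcommand{\Xfr}{X_{\rm Frob}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ib}{\bar{\mathcal{I}}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Two Thresholds for Approximating the Permanent\\ via Symmetrized Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barvinok proposed estimating the permanent of an $n\times n$ matrix by multiplying its entries by random $d\times d$ matrices and taking a symmetrized determinant. Moore and Russell showed that the critical ratio of this estimator is exponentially large when $d$ is constant, and bounded when $d$ is of order $n^2$.

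For Gaussian matrices we determine the worst-case critical ratio for all $n$ and $d$, up to a polynomial factor. It has a sharp threshold at $d\approx0.562\,n$, above which a single trial of the Frobenius estimator is correct to within $1+o(1)$. The critical ratio, however, only bounds the number of trials from above. We also find the exact exponent of that number for every value of $d/n$. It has its own threshold, at $d\approx0.283\,n$: below this point exponentially many trials are necessary, and above it polynomially many suffice. Both exponents also hold in the Haar measure when $d\to\infty$.

Our main tool is a sharp decoupling inequality for fractional moments of complex Gaussian polynomials. It reduces the symmetrized product of $n$ random matrices to a noisy observation of one matrix with an outlying eigenvalue.
\end{abstract}

\section{Introduction}

The permanent of a nonnegative matrix, $\perm A=\sum_{\pi\in S_n}\prod_iA_{i,\pi i}$, can be approximated in randomized polynomial time by Markov chain methods~\cite{JSV}. An older idea, due to Godsil and Gutman~\cite{GG}, is to give the entries $\sqrt{A_{ij}}$ random signs and square the determinant. The result is an unbiased estimator, and its fluctuations shrink if the signs are replaced by complex numbers, quaternions, or elements of a Clifford algebra~\cite{KKLLL,B99,CRS}.

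Barvinok~\cite{B00} extended this idea to $d\times d$ matrices by averaging each product over all orderings. His \emph{symmetrized determinant} is
\[
\sdet M=\sum_{\pi\in S_n}(-1)^\pi S(M_{1,\pi1},\dots,M_{n,\pi n}),
\qquad
S(\rho_1,\dots,\rho_n)=\frac1{n!}\sum_{\sigma\in S_n}\rho_{\sigma1}\cdots\rho_{\sigma n}.
\]
Let $A$ be nonnegative with $\perm A>0$, and put $M_{ij}=\sqrt{A_{ij}}\,\rho_{ij}$. Here the $\rho_{ij}$ are independent $d\times d$ matrices, either uniformly random unitaries (the \emph{Haar measure}) or matrices of independent complex Gaussians of variance $1/d$ (the \emph{Gaussian measure}). We study the estimators
\[
\Xtr=|\tr\sdet M|^2\qquad\text{and}\qquad\Xfr=\|\sdet M\|^2,
\]
where $\|\cdot\|$ is the Frobenius norm. The expectation of each is $\perm A$ times a constant depending on $n$ and $d$. Write $\Xh=X/\Exp X$. The \emph{critical ratio} is $\Exp\Xh^2$.

The main theorem of Moore and Russell~\cite{MR} bounds the critical ratio of $\Xtr$ by $2^{2n}n^{-d+O(1)}$ for constant $d$, and by $O(e^{4n^2/d})$ in general. They also prove a lower bound of $\Omega(2^n/n^d)$ in the Gaussian measure for constant $d$, and show that the ratios of the two estimators agree within a factor $d^4$. Subsequent work has concentrated on the cost of computing noncommutative determinants~\cite{AS,Bl,ABG}, and we know of no published improvement to these bounds.

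Our first theorem closes the gap between them for every $d$. Let $R(n,d)$ be the supremum over $A$ of the critical ratio of $\Xtr$ in the Gaussian measure. With $\xi(x)=x\log x$, define
\[
\phi(\delta)=\xi(2+\delta)-2\xi(1+\delta)+\xi(\delta)-\log2 .
\]
This function decreases from $\log 2$ to $-\log2$, and vanishes at a single point $\delta_2\approx0.5622$.

\begin{theorem}\label{thm:ratio}
There is an absolute constant $C$ such that, for all $n\ge2$ and $d\ge1$,
\[
\max\bigl(2,\;n^{-C}e^{n\phi(d/n)}\bigr)\;\le\;R(n,d)\;\le\;2+Cn^{-1/2}+n^Ce^{n\phi(d/n)} .
\]
The worst-case critical ratio of $\Xfr$ is exactly $R(n+1,d)/2$. Both worst cases are attained by the identity matrix. For $d\ge2$ and any $A$, passing to the Haar measure multiplies either critical ratio by a factor between $(1+1/d)^{-n}$ and $(1-1/d)^{-n}$.
\end{theorem}

Thus the transition takes place in the window $d=\delta_2n+O(\log n)$. Beyond it, the Gaussian estimator $\Xh_{\rm Frob}$ tends to $1$ in mean square, uniformly in $A$.

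The critical ratio is of interest because it bounds the number of trials. So let $\mathcal T(n,d)$ be that number itself: the least $k$ such that, for every $A$, the average of $k$ independent copies of $\Xh$ lies in $[1/2,2]$ with probability at least $3/4$. Throughout, $E$ denotes an exponential random variable of mean $1$. Define
\[
h(\tau)=\Exp\xi(1-\tau+\tau E),\qquad h^*(\eta)=\max_{0\le\tau\le1}\bigl(\eta\tau-h(\tau)\bigr),
\]
\[
g_\delta(\eta)=\sup_{0\le w<1}\left[\frac{\eta w^2}{1-\eta+\eta w}+\delta\bigl(w+\log(1-w)\bigr)\right],
\qquad
\psi(\delta)=\sup_{0<\eta<1}\bigl(g_\delta(\eta)-h^*(\eta)\bigr).
\]
Then $\psi(\delta)\ge0$, with strict inequality exactly when $\delta$ is less than
\begin{equation}\label{eq:delta1}
\delta_1=\sup_{0<\eta,w<1}\frac{\eta w^2/(1-\eta+\eta w)-h^*(\eta)}{-w-\log(1-w)}\approx0.283 .
\end{equation}
The decimal values of $\delta_1$ and $\delta_2$ are numerical evaluations, and the proofs do not use them.

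\begin{theorem}\label{thm:trials}
Let $n\to\infty$ and $d/n\to\delta\in[0,\infty)$. For either estimator in the Gaussian measure,
\[
\mathcal T(n,d)=e^{n\psi(\delta)+o(n)},
\]
and $\mathcal T(n,d)=n^{O(1)}$ if $\delta>\delta_1$. The displayed formula also holds in the Haar measure if $d\to\infty$.
\end{theorem}

For $\delta_1<\delta<\delta_2$, then, the variance is exponentially large, yet polynomially many trials are enough. At the other extreme $\psi(0)=1-\gamma$, where $\gamma$ is Euler's constant. So for $d=o(n)$ the number of trials is about $1.526^n$, while the critical ratio is about $2^n$.

Barvinok~\cite{B00} proposed using a single trial, divided by the value of the estimator on the identity matrix $\one$, and conjectured that the error is $(1+\eps)^n$ for large constant $d$. He worked over the reals; the complex version is Conjecture~1 of~\cite{MR}. In the complex case, $\delta_1$ is exactly the point at which this quotient begins to have subexponential error on all inputs.

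\begin{theorem}\label{thm:single}
Let $d/n\to\delta\in[0,\infty)$, and take either estimator in the Gaussian measure. If $\delta\ge\delta_1$, then $\frac1n\log\Xh\to0$ in probability, uniformly in $A$. If $\delta<\delta_1$, this remains true for the all-ones matrix, but there is a $c>0$ such that $\Xh(\one)\le e^{-cn}$ with probability tending to $1$.
\end{theorem}

Section~\ref{sec:worst} reduces our questions to the identity matrix and the Gaussian measure. Section~\ref{sec:second} treats the second moment and proves Theorem~\ref{thm:ratio}. Section~\ref{sec:decouple} proves the decoupling inequality, and Section~\ref{sec:one} solves the one-matrix problem to which it leads. We prove Theorems~\ref{thm:trials} and~\ref{thm:single} in Section~\ref{sec:trials}, and list what remains open in Section~\ref{sec:concl}.

\section{The worst matrix and the two measures}\label{sec:worst}

A \emph{standard Gaussian} vector or matrix has independent complex Gaussian entries of variance $1$. We will use two known facts about them. First, if $G$ is a standard Gaussian $d\times d$ matrix, the Schur functions $s_\lambda(G)$ with at most $d$ rows are orthogonal, and
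\begin{equation}\label{eq:schur}
\Exp|s_\lambda(G)|^2=\prod_{(i,j)\in\lambda}(d+j-i);
\end{equation}
see~\cite{FR}. Second, a polynomial $P$ of degree $k$ in Gaussian variables obeys the hypercontractive inequality $\|P\|_p\le(p-1)^{k/2}\|P\|_2$ for $p\ge2$; see~\cite{Jan}.

Our first lemma develops the row-by-row argument of Barvinok~\cite{B99}.

\begin{lemma}\label{lem:convex}
For either estimator in the Gaussian measure, $\Exp\chi(\Xh(A))\le\Exp\chi(\Xh(\one))$ for every convex function $\chi$ on $[0,\infty)$ and every $A$.
\end{lemma}

\begin{proof}
Let $B$ be $S$ or $\tr S$. For a unit vector $\Psi\in(\C^n)^{\otimes n}$, put
\[
B_\Psi=\sum_{j_1,\dots,j_n}\Psi(j_1,\dots,j_n)\,B(\rho_{1j_1},\dots,\rho_{nj_n}).
\]
Then $X(A)/\perm A=\|B_\Psi\|^2$ for a suitable $\Psi$. If $\Psi$ has just one nonzero coordinate, $\|B_\Psi\|^2$ is distributed as $X(\one)$.

Fix a row $i$, and write $\Psi=\sum_j\sqrt{p_j}\,\Psi_j$, where $\Psi_j$ is a unit vector supported on $j_i=j$. Given the other rows, the $B_{\Psi_j}$ are independent Gaussian vectors, say with covariances $C_j$, so $B_\Psi$ has covariance $\sum_jp_jC_j$. The squared norm of a Gaussian vector with covariance $C$ is distributed as $g^*Cg$ with $g$ standard, and this is linear in $C$. Jensen's inequality gives
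$\Exp\chi(\|B_\Psi\|^2)\le\sum_jp_j\Exp\chi(\|B_{\Psi_j}\|^2)$.
Repeat this for each row. Linear $\chi$ gives equality, so the normalizations agree.
\end{proof}

Write $Y_n$ for $\Xh_{\rm tr}(\one)$ in the Gaussian measure. Since $\tr S(\rho_0,\dots,\rho_n)=\tr(\rho_0S(\rho_1,\dots,\rho_n))$, integrating out $\rho_0$ shows that $Y_{n+1}$ is distributed as $\Xh_{\rm Frob}(\one)$ times an independent copy of $E$. Hence
\begin{equation}\label{eq:frob}
\Exp\Xh_{\rm Frob}(\one)^s=\Exp Y_{n+1}^s\big/\Gamma(1+s)\qquad(s>0).
\end{equation}

\begin{lemma}\label{lem:haar}
For either estimator and any $A$, let $r_s$ be the ratio of $\Exp X^s$ in the Gaussian measure to $\Exp X^s$ in the Haar measure. Then $r_1=1$ and $(1-1/d)^n\le r_2\le(1+1/d)^n$. For fixed $s>0$ and $d\to\infty$, we have $r_s=e^{o(n)}$ uniformly in $A$.
\end{lemma}

\begin{proof}
As a function of one row of matrices, $X$ is a positive semidefinite Hermitian form $q$. We compare the moments of $q$, and then change the measure one row at a time.

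Under $\rho\mapsto U\rho V$ with $U,V$ unitary, the polynomials in the entries of $\rho$ split into inequivalent irreducible subspaces, one containing each $s_\lambda$. Both measures are invariant. So these subspaces are orthogonal in both, and on each of them the two inner products are proportional. Since $s_\lambda$ has norm $1$ in the Haar measure, \eqref{eq:schur} shows that the factor is $\prod_{(i,j)\in\lambda}(1+(j-i)/d)$.

For an integer $k$, the power $q^k$ is a sum of squared moduli of polynomials of degree $k$. So the ratio of its two expectations is $1$ for $k=1$, lies in $[1-1/d,1+1/d]$ for $k=2$, and is $1+O_k(1/d)$ in general.

For real $s$, take any sequence of forms $q$ of mean $1$, with $d\to\infty$. Their Gaussian moments are at most $k!$. Along a subsequence on which all these moments converge, $q$ therefore has the same limit law in both measures, and this law has mean $1$. By uniform integrability, the two $s$th moments have the same positive limit. Thus their ratio is $1+o(1)$ uniformly in $q$.
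\end{proof}

From now on all random matrices are standard Gaussian unless we say otherwise; the change of scale does not affect $\Xh$.

\section{The second moment}\label{sec:second}

In this section $\delta=d/n$, and $C$ denotes absolute constants. Let $T=\tr S$ and $\|T\|^2=\Exp|T|^2$. Wick's formula gives $\Exp|\tr G^n|^2=n!\,\|T\|^2$. Since $\tr G^n$ is the alternating sum of the hook Schur functions, \eqref{eq:schur} yields
\begin{equation}\label{eq:norm}
N\le\|T\|^2\le nN,\qquad\text{where }N=\tbinom{n+d-1}{n}.
\end{equation}
We normalize by setting
\begin{equation}\label{eq:f}
f(Z)=\tr Z^n\big/\bigl(\sqrt{n!}\,\|T\|\bigr).
\end{equation}

Let $\rho,\rho'$ be $k$-tuples and $\sigma,\sigma'$ be $(n-k)$-tuples of independent matrices, and define
\[
N_k(T)=\Exp\,T(\rho,\sigma)\,T(\rho',\sigma')\,\overline{T(\rho,\sigma')\,T(\rho',\sigma)},
\qquad
W_k=\binom nk^2\frac{N_k(T)}{\|T\|^4}.
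\]
If $T_k$ is the coefficient tensor of $T$, viewed as a matrix whose rows are indexed by the first $k$ arguments, then $N_k(T)=\tr\bigl((T_kT_k^*)^2\bigr)$. So $0\le N_k(T)\le\|T\|^4$, $W_k=W_{n-k}$, and $W_0=1$. Lemma~\ref{lem:convex} and Wick's formula give
\begin{equation}\label{eq:wick}
R(n,d)=\sum_{k=0}^nW_k\Big/\binom nk
\qquad\text{and}\qquad
\Exp|f(G)|^2|f(G')|^2=\sum_{k=0}^nW_k\,\eta^{2k},
\end{equation}
where $G,G'$ are standard Gaussian matrices with entrywise correlation $\eta\in[0,1]$. The first sum is the quantity $a_d^{(2)}/a_d^2$ of~\cite{MR}, where it is bounded by $\sum_kW_k$. We estimate each term instead.

\begin{lemma}\label{lem:W}
Let $\Lambda(\kappa)=\xi(2+\delta)+\xi(\delta)-\xi(2\kappa+\delta)-\xi(2-2\kappa+\delta)$. For $0\le k\le n$,
\[
W_k\le n^Ce^{n\Lambda(k/n)}\le n^C(1+2/\delta)^{2k}.
\]
\end{lemma}

\begin{proof}
Let $T'(\rho_1,\dots,\rho_n)=\frac1{n!}\Exp_u\prod_iu^*\rho_iu$, with $u$ standard Gaussian in $\C^d$. This is the average, over all permutations, of the product of the traces taken along their cycles. The same average over $n$-cycles is $T$. So $0\le T\le nT'$ coefficientwise, and $N_k(T)\le n^4N_k(T')$.

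Put $l=n-k$ and $g_{ij}=u_i^*v_j$, for independent standard Gaussian vectors $u_1,u_2,v_1,v_2$. Then
\[
N_k(T')=n!^{-4}\Exp|g_{11}g_{22}|^{2l}|g_{12}g_{21}|^{2k}.
\]
For a nonnegative $2\times2$ matrix $z$ of operator norm less than $1$, integrating over the $v_j$ and then the $u_i$ gives
\[
\Exp\exp\sum_{ij}z_{ij}(g_{ij}+\bar g_{ij})=\det(\one-zz^*)^{-d}.
\]
Every monomial in the $g_{ij}$ and $\bar g_{ij}$ has nonnegative expectation, by Wick's formula, so we may keep a single term of the exponential series. With $z_{11}=z_{22}=\sqrt x$ and $z_{12}=z_{21}=\sqrt y$, we obtain
\[
N_k(T')\le\binom nk^{-4}x^{-2l}y^{-2k}\,\bigl(1-2(x+y)+(x-y)^2\bigr)^{-d}.
\]
Choose
\[
x=\frac{l(2l+d)}{(n+d)(2n+d)},\qquad y=\frac{k(2k+d)}{(n+d)(2n+d)}.
\]
Then $x-y=(l-k)/(n+d)$ and
\[
1-2(x+y)+(x-y)^2=\frac{d(2k+d)(2l+d)}{(n+d)^2(2n+d)}>0,
\]
so $\sqrt x+\sqrt y<1$, as required. By Stirling's formula, $\binom nk$ and $N$ are within factors $n^C$ of $n^n/(k^kl^l)$ and $(n+d)^{n+d}/(n^nd^d)$, uniformly in $d$. Substituting and using~\eqref{eq:norm},
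\[
W_k\le n^C\frac{(2n+d)^{2n+d}\,d^d}{(2k+d)^{2k+d}(2l+d)^{2l+d}}=n^Ce^{n\Lambda(k/n)}.
\]
Finally, $\Lambda(0)=0$ and $\Lambda'(\kappa)=2\log\frac{2-2\kappa+\delta}{2\kappa+\delta}\le2\log(1+2/\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
By Section~\ref{sec:worst}, only the bounds on $R$ remain to be proved. The terms $k=0,n$ give $R\ge2$. As in~\cite{MR}, we can also keep just the one-row term, of coefficient $1$, in the Schur expansion of $(\tr G^n)^2$. This gives
\[
R\ge2^{-n}\Exp|f(G)|^4\ge2^{-n}\binom{2n}n\binom{2n+d-1}{2n}(nN)^{-2}\ge n^{-C}e^{n\phi(\delta)}.
\]

By Lemma~\ref{lem:W}, the $k$th term of $R$ is at most $n^Ce^{nF(k/n)}$, where $F(\kappa)=\Lambda(\kappa)+\xi(\kappa)+\xi(1-\kappa)$. We have $F(0)=0$, $F(1/2)=\phi(\delta)$, and $F'(1/2)=0$. Differentiating twice shows that $F''(\kappa)$ has the sign of
\[
\delta^2-1+(1+2\delta)(1-2\kappa)^2 .
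\]
So on $[0,1/2]$ the function $F$ is first convex and then, possibly, concave and increasing. Its maximum on any subinterval is therefore at an endpoint. If $\delta\le1/2$, then $\phi(\delta)>0$, and the upper bound follows.

Suppose $\delta>1/2$. Then $W_k\le n^C25^k$ and $F(\kappa)\le\kappa\log(25\kappa)$. In particular $F(1/50)\le-(\log2)/50$, so the terms with $n/50\le k\le n/2$ contribute at most $n^C(2^{-n/50}+e^{n\phi(\delta)})$. For a large enough absolute constant $k_0$, the terms with $k_0<k<n/50$ contribute at most $\sum_k n^C(25k/n)^k=O(1/n)$.

For $1\le k\le k_0$ we must remove the factor $n^C$. Let $P$ be the component of $|f|^2$ of degree $2k$ in its Hermite expansion. By~\eqref{eq:wick} and Mehler's formula, $\|P\|_2^2=W_k$. Since $|f|^2$ is a probability density, for even $j$ we have
\[
W_k^j=\bigl(\Exp|f|^2P\bigr)^j\le\Exp|f|^2P^j\le\Bigl(\sum_{i\le jk}W_i\Bigr)^{1/2}\|P\|_{2j}^j
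\le\Bigl(\sum_{i\le jk}W_i\Bigr)^{1/2}(2j)^{jk}\,W_k^{j/2}.
\]
Hence $W_k=O_{j,k}(n^{C/j})$. Taking $j\ge2C$ gives $W_k/\binom nk=O(n^{-1/2})$. The terms with $k>n/2$ are symmetric to these.
\end{proof}

\section{Fractional moments and decoupling}\label{sec:decouple}

The number of trials is governed by the moments $\Exp Y_n^s$ with $s$ near $1$, to which Wick's formula does not apply. We reach them through a general inequality.

In this section $f$ is any homogeneous polynomial of degree $n\ge2$ on $\C^D$ with $\Exp|f(G)|^2=1$. Let $\partial_\rho=\sum_i\rho_i\partial_i$, let $G,W,\rho_1,\dots,\rho_n$ be independent standard Gaussian vectors, and put
\[
Y=\frac{|\partial_{\rho_1}\cdots\partial_{\rho_n}f|^2}{n!},
\qquad
L_\eta=\Exp_W\bigl|f(\sqrt\eta\,G+\sqrt{1-\eta}\,W)\bigr|^2 .
\]
For the polynomial~\eqref{eq:f}, we have $Y=Y_n$. Given $s\in[1/2,2]$ and $\eta\in[0,1]$, consider the nonnegative random variables
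\[
U=1+b\bigl(E-1-(s-1)\eta\bigr),\qquad 0\le b\le\frac1{1+(s-1)\eta}.
\]
Let $K_s(\eta)$ be the maximum of $\Exp U^s$ over $b$ if $s<1$, and the minimum if $s>1$.

\begin{theorem}\label{thm:decouple}
\textup{(a)} For $1/2\le s<1$ and $0\le\eta<1$, we have $\Exp Y^s\le K_s(\eta)^n\Exp L_\eta^s$. For $1<s\le2$ the reverse inequality holds.

\textup{(b)} For $1<s\le2$ and $\eps>0$, there is a constant $C=C(s,\eps)$ such that
\[
\Exp Y^s\le n^C\sup_{0\le\eta<1}e^{\eps\eta^2n}K_s(\eta)^n\Exp L_\eta^s .
\]
\end{theorem}

We prove this by taking one derivative at a time. Part~(a) is an interpolation bound of the kind used for real moments of spin glass partition functions~\cite{Tal}; in the limit $\eta\to1$, the identity behind it is Carlen's~\cite{Car}. Part~(b) borrows from the Hamilton--Jacobi method~\cite{Mou} the idea that a second derivative of the free energy controls the fluctuations of the order parameter.

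We will use the inequality
\begin{equation}\label{eq:taylor}
(x+y)^s\le x^s+sx^{s-1}y+(s-1)x^{s-2}y^2\qquad(x>0,\ x+y\ge0,\ 1\le s\le2),
\end{equation}
which follows on multiplying $(1+r)^{s-1}\le1+(s-1)r$ by $1+r$.

\begin{lemma}\label{lem:K}
As $s\to1$ from either side, $(s-1)^{-1}\log K_s(\eta)\to-h^*(\eta)$. For fixed $1<s\le2$, we have $1/4\le K_s(\eta)\le1-(s-1)\eta^2/8$. The minimizer $b(\eta)$ is Lipschitz, with $b(0)=0$ and $b(1)=1/s$, and it satisfies
\begin{equation}\label{eq:opt}
\Exp U^{s-1}\bigl(E-1-(s-1)\eta\bigr)=0,\qquad(\log K_s)'=-s(s-1)\,b(\eta).
\end{equation}
\end{lemma}

\begin{proof}
Uniformly in $b$, we have $\Exp U^s=1+(s-1)(\Exp\xi(U)-b\eta)+O((s-1)^2)$. The range of $b$ tends to $[0,1]$, so the limit follows.

Let $s>1$. Then $\Exp U\ge1/s$, which gives the lower bound. The upper bound follows from~\eqref{eq:taylor} with $b=\eta/4$. Since $U\ge\frac12\min(1,E)$, the function $J(b,\eta)=\Exp U^s$ is $C^2$ on its closed domain, and $J_{bb}$ is bounded away from $0$. At $b=0$ we have $J_b=-s(s-1)\eta\le0$. At the other endpoint $J_b=s(s-1)b^{s-1}\Gamma(s)(1-\eta)\ge0$. So $J_b=0$ at the minimizer, and the implicit function theorem bounds $b'$. The equation $J_b=0$ implies $\Exp U^{s-1}=\Exp U^s$, whence $K_s'=J_\eta=-s(s-1)bK_s$.
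\end{proof}

Now let $F\ne0$ be a homogeneous polynomial of degree $m\ge1$. For $t>0$ define
\[
L(t,z)=\Exp_W|F(z+\sqrt t\,W)|^2=\sum_{j=0}^mt^j\sum_{|\nu|=j}\frac{|\partial^\nu F(z)|^2}{\nu!}.
\]
This is a polynomial in $z,\bar z$ bounded below by a positive multiple of $t^m$, which justifies the differentiations below. It solves $\partial_tL=\Delta L$, where $\Delta=\sum_i\partial_i\bar\partial_i$. Put
\[
v=\log L,\qquad\Sigma=(\partial_i\bar\partial_jL)/L,\qquad H=(\partial_i\bar\partial_jv),\qquad
\alpha=\tr\Sigma=\partial_tv,\qquad\beta=|\partial v|^2 .
\]
Then $\Sigma=(\partial v)(\partial v)^*+H$. Moreover $H$ is positive semidefinite, by Cauchy--Schwarz, so $\beta\le\alpha$. Replacing $F$ by $\partial_\rho F$ multiplies $L$ by
\[
q=\sum_{ij}\rho_i\bar\rho_j\Sigma_{ij}.
\]

Let $M(t,y)=\Exp L(t,\sqrt y\,G)^s$, and let $\av\cdot$ denote the average over $z=\sqrt y\,G$ with weight $L^s/M$. The heat equation gives
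\[
\partial_t\log M=s\av\alpha,\qquad\partial_y\log M=s\av\alpha+s(s-1)\av\beta .
\]
Also, $M$ is homogeneous of degree $sm$ in $(t,y)$. From now on we evaluate at $(t,y)=(1-\eta,\eta)$, and write $M_F(\eta)=M(1-\eta,\eta)$ and $\Phi=\log M_F$. These formulas and Euler's identity give
\begin{equation}\label{eq:euler}
\Phi'=s(s-1)\av\beta,\qquad\av\alpha+(s-1)\eta\av\beta=m .
\end{equation}
In particular $\av\beta\le m/(1+(s-1)\eta)$, and so
\begin{equation}\label{eq:lip}
|\Phi'|\le\max(1,s)\,|s-1|\,m .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:decouple}(a)]
Let $s<1$. Given $z$, the variable $q$ is distributed as $\sum_j\sigma_jE_j$. Here the $E_j$ are independent exponentials and the $\sigma_j$ are the eigenvalues of $\Sigma$, the largest being $\sigma_1\ge\beta$. By Jensen's inequality,
\[
\Exp_\rho q^s\le\Exp\bigl(\alpha+\sigma_1(E-1)\bigr)^s\le\Exp\bigl(\alpha+\beta(E-1)\bigr)^s .
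\]
The second step holds because $\sigma\mapsto\Exp(\alpha+\sigma(E-1))^s$ is concave on $[0,\alpha]$ and maximal at $0$. Applying Jensen's inequality to $\av\cdot$ and using~\eqref{eq:euler}, we get $\av{\Exp_\rho q^s}\le m^s\Exp U^s$ with $b=\av\beta/m$. Thus
\[
\Exp_\rho M_{\partial_\rho F/\sqrt m}(\eta)\le K_s(\eta)M_F(\eta).
\]
Iterate this from $F=f$ down to degree $0$. For $s>1$, every inequality is reversed.
\end{proof}

For part~(b), we need to know that these uses of Jensen's inequality lose very little.

\begin{lemma}\label{lem:var}
Fix $1<s\le2$ and $\eta_1<1$. For $0\le\eta\le\eta_1$, the variances under $\av\cdot$ satisfy
\[
\Var\alpha+\Var\beta+\av{\|H\|^2}\le C(\Phi''+Cm),
\]
where $C$ depends only on $s$ and $\eta_1$.
\end{lemma}

\begin{proof}
Let $\mathcal L=\Delta-\partial_t$. Then $\frac d{d\eta}\Exp\chi(1-\eta,\sqrt\eta\,G)=\Exp\mathcal L\chi$, and $\mathcal Lv=-\beta$. Put $H'=(\partial_i\partial_jv)$ and $\mathcal D=2\operatorname{Re}\sum_i\partial_i\beta\,\bar\partial_iv$. The product rule gives
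\[
\mathcal L\beta=\|H\|^2+\|H'\|^2-\mathcal D,\qquad
\mathcal L(L^s\beta)=L^s\bigl(s(s-1)\beta^2+\mathcal L\beta+s\mathcal D\bigr).
\]
Now $\mathcal D$ is the second derivative of $v$ along the real line through $z$ with velocity $\bar\partial v$. Since $L$ is the convolution of a nonnegative function with $e^{-|z|^2/t}$, the function $v+|z|^2/t$ is convex. Hence $\mathcal D\ge-2\beta/t$, and
\[
\Phi''\ge s(s-1)\Bigl(s(s-1)\Var\beta+\av{\|H\|^2}-2(s-1)m/t\Bigr).
\]
This bounds the last two terms in the lemma, and shows that $\Phi''\ge-Cm$.

As a polynomial in $t$ with nonnegative coefficients, $L$ is log-convex in $\log t$. Therefore $(t\partial_t)^2\log M\ge s^2t^2\Var\alpha$. On the other hand, $\log M=sm\log(t+y)+\Phi(y/(t+y))$, so
\[
(t\partial_t)^2\log M=\eta(1-\eta)\bigl(sm+(1-2\eta)\Phi'+\eta(1-\eta)\Phi''\bigr).
\]
With~\eqref{eq:lip}, this bounds $\Var\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decouple}(b)]
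It is enough to prove the bound for small $\eps$, with $4\eps$ in place of $\eps$. Let $p(\eta)=\eps\eta^2(4-3\eta)$. Then $\eps\eta^2\le p\le4\eps\eta^2$, $|p'|\le8\eps\eta$, and $p'(1)=-\eps$. Write $K=K_s(\eta)$ and $b=b(\eta)$, and put $\Theta=\Phi+m(\log K+p)$. By~\eqref{eq:opt} and~\eqref{eq:euler},
\begin{equation}\label{eq:theta}
\Theta'=s(s-1)(\av\beta-mb)+mp' .
\end{equation}
Thus $\Theta'(0)\ge0$. As $\eta\to1$, both $b$ and the upper bound $1/(1+(s-1)\eta)$ on $\av\beta/m$ tend to $1/s$. So we can fix $\eta_1<1$, depending only on $s$ and $\eps$, for which $\Theta'(\eta_1)\le0$ for every $F$. It follows that
\begin{equation}\label{eq:parts}
\int_0^{\eta_1}(\Theta''+\Theta'^2)e^\Theta\,d\eta=\bigl[\Theta'e^\Theta\bigr]_0^{\eta_1}\le0 .
\end{equation}
Define
\[
\mathcal M_m(F)=\int_0^{\eta_1}(Ke^p)^mM_F\,d\eta=\int_0^{\eta_1}e^\Theta\,d\eta .
\]
We will show that
\begin{equation}\label{eq:step}
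\Exp_\rho\mathcal M_{m-1}(\partial_\rho F/\sqrt m)\le(1+C/m)\,\mathcal M_m(F),
\end{equation}
with $C=C(s,\eps)$. Iterating then gives $\eta_1\Exp Y^s\le n^{C'}\mathcal M_n(f)$, which proves the theorem.

Fix $\eta$. Below, $\Exp$ averages over $\rho$, and over $z$ according to $\av\cdot$. Write $|\sum_i\rho_i\partial_iv|^2=\beta E$, where $E$ is exponential and independent of $z$. Then $q=\alpha+\beta(E-1)+\zeta$, where $\zeta=\sum_{ij}\rho_i\bar\rho_jH_{ij}-\tr H$ has conditional mean $0$ and conditional variance $\|H\|^2$. By~\eqref{eq:euler}, $q=mU+V$, where
\[
V=(\alpha-\av\alpha)+(\beta-\av\beta)(E-1)+(\av\beta-mb)\bigl(E-1-(s-1)\eta\bigr)+\zeta .
\]
We apply~\eqref{eq:taylor} to $U+V/m$. The first two terms of $V$ contribute nothing to $\Exp U^{s-1}V$ by independence, and the third contributes nothing by~\eqref{eq:opt}. Since $|U^{s-1}-1|\le|U-1|$ and $b\le C_s\eta$,
\[
|\Exp U^{s-1}V|=|\Exp(U^{s-1}-1)\zeta|\le C_s\eta\av{\|H\|^2}^{1/2}.
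\]
Next, $U^{s-2}$ is bounded in $L^r$ for some $r>1$, and $V$ is a quadratic polynomial in Gaussians for each $z$. H\"older's inequality and hypercontractivity give $\Exp U^{s-2}V^2\le C_s\Exp V^2$. By~\eqref{eq:theta},
\[
\Exp V^2\le C_s\bigl(\Var\alpha+\Var\beta+\av{\|H\|^2}+\Theta'^2+\eps^2\eta^2m^2\bigr).
\]
Here $C_s$ depends only on $s$. So if $\eps$ is small enough, the arithmetic-geometric mean inequality and Lemma~\ref{lem:var} yield
\[
\Exp(q/m)^s\le K+\frac{\eps\eta^2}4+\frac{C\mathcal R}{m^2}\le Ke^p\Bigl(1+\frac{4C\mathcal R}{m^2}\Bigr),
\qquad\mathcal R=\Theta''+\Theta'^2+Cm\ge0 .
\]
We have used $\Theta''\ge\Phi''-Cm$ and $K\ge1/4$, both from Lemma~\ref{lem:K}. Multiply by $(Ke^p)^{m-1}M_F$ and integrate over $\eta$. By~\eqref{eq:parts}, the result is~\eqref{eq:step}.
\end{proof}

\section{A single random matrix}\label{sec:one}

We return to the polynomial~\eqref{eq:f}. It remains to estimate the moments of $L_\eta$.

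\begin{lemma}\label{lem:L}
Let $d/n\to\delta\in[0,\infty)$, and fix $0<\eta<1$. As $s\to1$ from either side,
\[
\limsup_{n\to\infty}\frac1n\log\Exp L_\eta^s\le(s-1)g_\delta(\eta)+o(|s-1|).
\]
\end{lemma}

Weighting a Gaussian matrix by $|\tr Z^n|^2$ in effect plants one large eigenvalue, and the resulting likelihood ratio is a spherical integral. We treat that integral first. The idea of comparing it with its expectation at a different temperature is in the spirit of Guionnet and Husson~\cite{GH}.

Let $\mu=\mu_d\in\C$ satisfy $|\mu|^2/d\to\nu$, and put $B=(G-\mu)^*(G-\mu)$. For $x>0$, let $\I(x)$ be the average of $e^{-xu^*Bu}$ over unit vectors $u\in\C^d$. Let $\I_u(x)$ be the same average over the unit vectors orthogonal to $u$. For fixed $u$, this is independent of $u^*Bu$. All three quantities have expectation
\[
\Ib(x)=(1+x)^{-d}e^{-x|\mu|^2/(1+x)}.
\]
Thus $x^d\,\Ib(x)=e^{d\,a(x)+o(d)}$ uniformly in $x$, where $a(x)=\log\frac x{1+x}-\frac{\nu x}{1+x}$. Define
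\[
\omega(y)=\max_{0<x\le y}\bigl[a(x)-a(y)+(y-x)a'(y)\bigr].
\]

\begin{lemma}\label{lem:sphere}
For fixed $y>0$, as $s\to1$ from either side,
\[
\limsup_{d\to\infty}\frac1d\log\Exp\bigl(\I(y)/\Ib(y)\bigr)^s\le(s-1)\omega(y)+o(|s-1|).
\]
\end{lemma}

\begin{proof}
For $0<x\le y$, let $y'=x+s(y-x)$. Uniformly in $x$,
\begin{equation}\label{eq:a}
a(y')+(s-1)a(x)-sa(y)=(s-1)\bigl[a(x)-a(y)+(y-x)a'(y)\bigr]+O((s-1)^2).
\end{equation}

First let $1<s\le2$. Let $\ell$ be the least eigenvalue of $B$, with unit eigenvector $v$. For a uniformly random unit vector $u$, the variable $r=1-|v^*u|^2$ has $\Pr[r\le r_0]=r_0^{d-1}$, and
\[
\I(y)=\Exp_r\,e^{-\ell y(1-r)}\I_v(yr).
\]
The function $x\mapsto e^{\ell x}\I_v(x)$ is nonincreasing. Writing this formula at $y'$ and keeping only $r\le x/y'$ therefore gives
\[
e^{-\ell(y'-x)}\I_v(x)\le(y'/x)^{d-1}\I(y').
\]
Now write the formula at $y$ as an integral over $r\in[0,1]$, with $x=yr$, and apply Jensen's inequality. Since $s(y-x)=y'-x$, we obtain
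\[
\Exp\I(y)^s\le d^2\sup_{0<x\le y}(x/y)^{s(d-2)}(y'/x)^{d-1}\Exp\I(y')\I_v(x)^{s-1}.
\]
By eigenvalue interlacing, $\I_v(x)\le\I_u(x)$ for every $u$. Independence and concavity then give
\[
\Exp\I(y')\I_v(x)^{s-1}\le\Exp_u\Exp e^{-y'u^*Bu}\I_u(x)^{s-1}\le\Ib(y')\Ib(x)^{s-1}.
\]
Dividing by $\Ib(y)^s$ leaves the exponential of $d$ times the left side of~\eqref{eq:a}, multiplied by $e^{o(d)}(y/x)^{2s-1}$. The last factor does not affect the exponential rate, since the term $(s-1)d\,a(x)$ contributes a factor $x^{(s-1)d}$. This proves the lemma for $s>1$.

Now let $s<1$, and let $x$ attain $\omega(y)$. If $x=y$, then $\omega(y)=0$ and Jensen's inequality suffices. Otherwise $a'(x)=a'(y)$, and the maximality of $x$ implies $\omega(x)=0$. Averaging the exponent over the size and phase of the component along a fixed $u$, Jensen's inequality gives
\begin{equation}\label{eq:Iu}
\I(x)\ge e^{-xu^*Bu/d}\,\I_u(x).
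\end{equation}
The two factors are independent, and the moments of the first are bounded below. So the case already proved shows that $\Exp(\I_u(x)/\Ib(x))^{\sigma}\le e^{o(\sigma-1)d+o(d)}$ as $\sigma\downarrow1$. For a nonnegative variable $Z$ of mean $1$ and $\sigma>1$, H\"older's inequality gives
\begin{equation}\label{eq:PZ}
\Pr[Z\ge1/2]\ge\bigl(2^\sigma\Exp Z^\sigma\bigr)^{-1/(\sigma-1)}.
\end{equation}
Hence $\I_u(x)\ge\Ib(x)/2$ with probability $e^{-o(d)}$.

Let $\mathcal F=-\log\I_u(x)$. Its gradient in $G$ has norm at most $2x\,\mathcal E^{1/2}$, where $\mathcal E$ is the mean of $w^*Bw$ under the Gibbs measure on unit vectors $w\perp u$. We have $x\mathcal E\le\mathcal F$, since the difference is a relative entropy. Thus $\sqrt{\mathcal F}$ is $\sqrt x$-Lipschitz. By Gaussian concentration, it has subgaussian tails about its median, and this median is at most $(-\log\Ib(x))^{1/2}+o(\sqrt d)$. Since $-\log\Ib(x)=O(d)$, integrating the tail gives, for $s$ close to $1$,
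\begin{equation}\label{eq:neg}
\Exp\I_u(x)^{s-1}\le\Ib(x)^{s-1}e^{O((1-s)^2d)+o(d)}.
\end{equation}

Finally, $J(y)=y^{d-1}\I(y)$ is proportional to the convolution of the functions $e^{-\ell_iy}$ on $y\ge0$, where the $\ell_i$ are the eigenvalues of $B$. It is therefore log-concave, and so $J(y)^s\le J(y')J(x)^{s-1}$. By~\eqref{eq:Iu} and independence,
\[
\Exp\I(y')\I(x)^{s-1}\le\Ib\bigl(y'-(1-s)x/d\bigr)\Exp\I_u(x)^{s-1}.
\]
Combining this with~\eqref{eq:neg} and~\eqref{eq:a} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:L}]
Let $Z$ be a standard Gaussian matrix, with eigenvalues $\lambda_i$. For a unit vector $u$, let $Z_{u,\lambda}=\lambda uu^*+Z(\one-uu^*)$, and let $Z'$ be the compression of $Z$ to $u^\perp$. The first step of the Schur decomposition has Jacobian $|\det(\lambda-Z')|^2$, and the eigenvalues have intensity $\pi^{-1}e^{-|\lambda|^2}\sum_{k<d}|\lambda|^{2k}/k!$; see~\cite{Gin,HKPV}. Consequently, for any $\chi\ge0$,
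\begin{equation}\label{eq:deflate}
\Exp\chi(Z)\sum_i|\lambda_i|^{2n}=n!\,N\,\Exp\chi(Z_{u,\lambda})\,|\det(\one-Z'/\lambda)|^2 .
\end{equation}
On the right, $Z$, $u$, and $\lambda$ are independent, $u$ and the phase of $\lambda$ are uniform, and $|\lambda|^2$ has the Gamma distribution of shape $n+d$.

First suppose $\delta=0$, so that $g_0(\eta)=\eta$. For $s>1$ the claim follows from~\eqref{eq:lip}, since $L_0=1$. For $s<1$, the eigenvalue intensity and~\eqref{eq:norm} give
\[
\Exp L_1^s\le\frac{d^{2s}}{n!^s}\sum_{k<d}\frac{\Gamma(k+1+sn)}{k!}=s^{sn}e^{o(n)}.
\]
By~\eqref{eq:lip}, the limit superior is at most $s\log s+(1-s)(1-\eta)=(s-1)\eta+O((s-1)^2)$.

Now suppose $\delta>0$, and write $g=g_\delta(\eta)$. Call a sequence of events \emph{negligible} if their probabilities decay exponentially in $n$. Let $P_\lambda$ be the law of $\sqrt\eta\,Z_{u,\lambda}+\sqrt{1-\eta}\,W$, with $u$ uniform. Given $u$, only the column in direction $u$ is nonstandard: it has mean $\sqrt\eta\,\lambda u$ and variance $1-\eta$. So the density of $P_\lambda$ with respect to the Gaussian measure is
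\[
L^\lambda=\I(y)/\Ib(y),\qquad\text{where }y=\eta/(1-\eta)\text{ and }\mu=\lambda/\sqrt\eta .
\]
If $|\lambda|^2=n+d$, then $\nu=(1+1/\delta)/\eta$. Substituting $x/(1+x)=\eta(1-w)$ gives
\[
a(x)-a(y)=\log(1-w)+\Bigl(1+\frac1\delta\Bigr)w,\qquad
(y-x)a'(y)=-\frac{w(1-\eta)}{\delta(1-\eta+\eta w)},
\]
so that $\delta\,\omega(y)=g$. By Lemma~\ref{lem:sphere} and Markov's inequality, the event $|\frac1n\log L^\lambda-g|>\eps$ is negligible for $P_\lambda$, for every $\eps>0$.

Choose $O(\sqrt n)$ points on the circle $|\lambda|^2=n+d$, at spacing at most $1$. Let $P^0$ be the average of the corresponding $P_\lambda$, and let $L^0$ be its density. For each of these points, $L^0\ge L^\lambda/O(\sqrt n)$ and $P_\lambda[L^0>e^{\eps n}L^\lambda]\le e^{-\eps n}$. Hence $|\frac1n\log L^0-g|>\eps$ is negligible for $P^0$.

Let $Q$ be the measure with density $L_\eta$. It is the law of $\sqrt\eta\,Z+\sqrt{1-\eta}\,W$ when $Z$ is weighted by $|f(Z)|^2$. We claim that any event $\mathcal B$ which is negligible for $P^0$ is negligible for $Q$. Since $|\tr Z^n|^2\le d\sum_i|\lambda_i|^{2n}$, equations~\eqref{eq:norm} and~\eqref{eq:deflate} give
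\[
Q[\mathcal B]\le d\,\Exp\,1_{\mathcal B}\bigl(\sqrt\eta\,Z_{u,\lambda}+\sqrt{1-\eta}\,W\bigr)\,|\det(\one-Z'/\lambda)|^2 .
\]
Expand the determinant as $\sum_k(-\lambda)^{-k}e_k(Z')$. By~\eqref{eq:schur}, the terms are orthogonal, and $\Exp|e_k(Z')|^2=(d-1)\cdots(d-k)$. Fix a small $\theta>0$. The region $\bigl||\lambda|^2-n-d\bigr|>\theta n$ contributes at most
\[
d\sum_{k<d}\Bigl(\frac d{n+d}\Bigr)^k\Pr\bigl[|\Gamma_{n+d-k}-n-d|>\theta n\bigr],
\]
where $\Gamma_j$ has the Gamma distribution of shape $j$. This is exponentially small: use the second factor when $k\le\theta n/2$, and the first otherwise.

In the remaining region $|\lambda|^2\ge d+n/2$. By hypercontractivity, the $L^p$ norm of the determinant is at most $\sum_k((p-1)d/|\lambda|^2)^{k/2}$, which is bounded for some fixed $p>2$. So, given $\lambda$, the expectation is $O(P_\lambda[\mathcal B]^{1-2/p})$. One of our chosen points $\lambda'$ lies within $\theta\sqrt n+1$ of $\lambda$. Given $u$, the laws $P_\lambda$ and $P_{\lambda'}$ differ by a shift of one Gaussian coordinate, so Cauchy--Schwarz gives
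\[
P_\lambda[\mathcal B]\le e^{y|\lambda-\lambda'|^2}P_{\lambda'}[\mathcal B]^{1/2}.
\]
This is exponentially small if $\theta$ is small enough, which proves the claim.

Markov's inequality gives $P^0[L_\eta>e^{\eps n}L^0]\le e^{-\eps n}$, and directly $Q[L_\eta<e^{-\eps n}L^0]\le e^{-\eps n}$. By the claim, therefore, the event $\mathcal B=\{|\frac1n\log L_\eta-g|>\eps\}$ is negligible for $Q$, for every $\eps>0$. Its complement contributes at most $e^{n(s-1)g+n|s-1|\eps}$ to $\Exp L_\eta^s=\Exp_QL_\eta^{s-1}$. By H\"older's inequality, $\mathcal B$ itself contributes at most $Q[\mathcal B]^s$ if $s<1$, and at most $(\Exp L_\eta^2)^{s-1}Q[\mathcal B]^{2-s}$ if $s>1$. Since $\Exp L_\eta^2\le e^{2n}$ by~\eqref{eq:lip}, the contribution of $\mathcal B$ is the smaller one when $s$ is close enough to $1$.
\end{proof}

\section{The number of trials}\label{sec:trials}

\begin{lemma}\label{lem:moments}
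Let $d/n\to\delta\in[0,\infty)$. As $s\to1$ from either side,
\[
\limsup_{n\to\infty}\frac1n\log\Exp Y_n^s\le(s-1)\psi(\delta)+o(|s-1|).
\]
If $\delta>\delta_1$, then $\Exp Y_n^s=n^{O(1)}$ for some $s>1$.
\end{lemma}

\begin{proof}
For $s<1$, apply Theorem~\ref{thm:decouple}(a) at an $\eta$ which nearly attains $\psi(\delta)$, and use Lemmas~\ref{lem:K} and~\ref{lem:L}.

For $s>1$, the function $K_s$ is nonincreasing by~\eqref{eq:opt}. By~\eqref{eq:lip}, increasing $\eta$ by $\eps$ multiplies $\Exp L_\eta^s$ by at most $e^{2(s-1)\eps n}$. So we can apply Lemmas~\ref{lem:K} and~\ref{lem:L} on a finite grid, the point $\eta=0$ being trivial. For every $\eta_0\in[0,1)$, this gives
\begin{equation}\label{eq:grid}
\limsup_{n\to\infty}\frac1n\log\sup_{\eta_0\le\eta<1}K_s(\eta)^n\Exp L_\eta^s
\le(s-1)\sup_{\eta_0\le\eta<1}\bigl(g_\delta(\eta)-h^*(\eta)\bigr)+o(s-1).
\end{equation}
The first assertion follows from Theorem~\ref{thm:decouple}(b), with $\eta_0=0$ and $\eps$ arbitrarily small.

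Suppose $\delta>\delta_1$, and take $\eta_0=\delta/(4+2\delta)$. For $\eta\le\eta_0$ and large $n$, equation~\eqref{eq:wick} and Lemma~\ref{lem:W} give
\[
\Exp L_\eta^s\le\Exp L_\eta^2=\sum_kW_k\eta^{2k}\le n^C .
\]
Since $h(\tau)\le\tau^2$, we have $h^*(\eta)\ge\eta^2/4$. So for $\eta\ge\eta_0$, definition~\eqref{eq:delta1} shows that
\[
g_\delta(\eta)-h^*(\eta)\le\sup_{0\le w<1}\min\Bigl(w-\frac{\eta_0^2}4,\ (\delta-\delta_1)\bigl(w+\log(1-w)\bigr)\Bigr)<0 .
\]
Choose $s>1$ so that the left side of~\eqref{eq:grid} is less than $-c$ for some $c>0$. Now apply Theorem~\ref{thm:decouple}(b) with $\eps=\min(c,(s-1)/8)$. By Lemma~\ref{lem:K}, $e^{\eps\eta^2}K_s(\eta)\le1$, so the supremum there is at most $n^C$.
\end{proof}

The last step is an instance of the principle of Chatterjee and Diaconis~\cite{CD} that sample sizes are determined by relative entropy rather than by variance.

\begin{proof}[Proof of Theorem~\ref{thm:trials}]
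By~\eqref{eq:frob}, Lemma~\ref{lem:moments} holds for $\Xh(\one)$ with either estimator. By Lemma~\ref{lem:convex}, its bounds for $s>1$ hold uniformly in $A$. By Lemma~\ref{lem:haar}, the exponential bounds carry over to the Haar measure when $d\to\infty$.

Let $\bar X$ be the average of $k$ independent copies of $\Xh$. The inequality of von Bahr and Esseen~\cite{vBE} states that $\Exp|\sum_iZ_i|^s\le2\sum_i\Exp|Z_i|^s$ for independent centered $Z_i$ and $1\le s\le2$. Hence
\[
\Exp|\bar X-1|^s\le4k^{1-s}\Exp\Xh^s .
\]
For a suitable $s>1$, this tends to $0$ uniformly in $A$ if $k\ge e^{n(\psi(\delta)+\eps)}$. In the Gaussian measure with $\delta>\delta_1$, it does so if $k$ is a large enough power of $n$.

Conversely, let $A=\one$. For $s<1$, subadditivity gives $\Exp\bar X^s\le k^{1-s}\Exp\Xh^s$. If $k\le e^{n(\psi(\delta)-\eps)}$, this is exponentially small for a suitable $s$. Then $\bar X$ is exponentially small with probability tending to $1$.
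\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
The assertion about $\Xh(\one)$ is the case $k=1$ of the last paragraph.

For any $A$, given all rows but one, $X$ is a constant times a convex combination $Z$ of independent exponentials. By convexity, $\Exp Z^{\pm1/2}\le\sqrt\pi$. So if we expose the rows one at a time, the martingale differences of $\log X$ have uniformly bounded conditional exponential moments. Bernstein's inequality gives
\[
\Pr\bigl[|\log X-\Exp\log X|>\eps n\bigr]\le2e^{-c\eps^2n}\qquad(0<\eps\le1).
\]
Since $\Exp\log\Xh\le0$, it suffices to show that $\Pr[\Xh\ge1/2]\ge e^{-o(n)}$. If $\delta\ge\delta_1$, then $\psi(\delta)=0$, and this follows from~\eqref{eq:PZ} and Lemmas~\ref{lem:convex} and~\ref{lem:moments}.

For the all-ones matrix, the vector $\Psi$ of Lemma~\ref{lem:convex} is the normalized sign tensor. Its flattening along any $k$ rows has $\binom nk$ equal nonzero singular values. Wick's formula therefore gives
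\[
\Exp\Xh^2=\sum_{k=0}^nN_k(T)/\|T\|^4\le n+1,
\]
where $T$ has degree $n$ for $\Xtr$ and degree $n+1$ for $\Xfr$. So~\eqref{eq:PZ} applies again, for every $d$.
\end{proof}

\section{Conclusions}\label{sec:concl}

In the Gaussian measure, the symmetrized estimators have three regimes. For $d/n<\delta_1$, they need exponentially many trials, and no better analysis can change this. Between $\delta_1$ and $\delta_2$ they need only polynomially many, although their variance is exponential. Above $\delta_2$, one trial of the Frobenius estimator suffices.

These results do not give a new polynomial-time algorithm. Barvinok's method for computing $\sdet$ is polynomial only for constant $d$, and the problem is as hard as the permanent for some polynomially large $d$~\cite{AS,ABG}. Theorem~\ref{thm:trials} shows that an approximation scheme based on averaging these estimators would have to evaluate $\sdet$ with $d$ at least $(\delta_1-o(1))n$.

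Several finer questions remain. We have not determined the polynomial factor in Theorem~\ref{thm:ratio}. For bounded $d$, our bounds on the critical ratio in the Haar measure still differ by a factor $(1+O(1/d))^n$, and we have not treated real Gaussian matrices. Finally, we expect that $\Xh_{\rm Frob}\to1$ in probability throughout the range $\delta>\delta_1$, but we have proved this only for $\delta>\delta_2$.

\end{document}
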